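\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{Id}}
\newcommand{\ot}{\otimes}
\newcommand{\lact}{\rightharpoonup}
\newcommand{\ract}{\leftharpoonup}
\newcommand{\YD}{{}^H_H\mathcal{YD}}
\newcommand{\can}{\mathrm{can}}
\allowdisplaybreaks

\begin{document}
\title[Yetter--Drinfeld braces and the regular module]{Matched pairs, Yetter--Drinfeld braces, and the regular module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
A short proof is given of the theorem of Ferri and Sciandra that matched pairs of actions on Hopf algebras and Yetter--Drinfeld braces form isomorphic categories. The second product is read as a module map out of a free module. Its associativity, its colinearity and the braided bialgebra axioms then need only be checked when the first argument is $1$, where they are trivial.

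Neither the double cross product nor Radford's projection theorem is used, and the antipode need not be bijective. The proof also shows that two of the three axioms of a Yetter--Drinfeld brace follow from the remaining one.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\noindent
Lu, Yan and Zhu \cite{LYZ} obtained solutions to the Yang--Baxter equation from pairs of compatible actions of a group on itself. Such a pair can be traded for a second group law, which leads to the skew braces of Guarnieri and Vendramin \cite{GV}. Angiono, Galindo and Vendramin \cite{AGV} extended the correspondence to cocommutative Hopf algebras. For an arbitrary Hopf algebra $H$, Ferri and Sciandra found that the second structure is a Hopf algebra in the category $\YD$ of Yetter--Drinfeld modules. They called the resulting objects \emph{Yetter--Drinfeld braces}, and proved that their category is isomorphic to that of matched pairs of actions \cite[Theorems 3.11, 3.24 and 3.25]{FS}. Further equivalent structures are studied in \cite{GGV,Letourmy,Sciandra}.

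The laborious part of this theorem is to show that the second product makes $H$ a Hopf algebra in $\YD$. In \cite{FS} the axioms are verified one at a time, by expanding the iterated coproduct of $a\cdot b$. The shortest alternative known to us is due to Li \cite{Li1}, \cite[\S\,3]{Li2}, and applies to any double cross product with a projection. There, condition \eqref{mp5} below is taken as an axiom, Majid's theorem \cite[Theorem 7.2.2]{Majid} provides a Hopf algebra $H\bowtie H$, and Radford's theorem \cite{Radford} makes its coinvariants a Hopf algebra in $\YD$. The coproduct, product, antipode, action and coaction of the coinvariants are then computed and carried over to $H$.

The proof given here needs no auxiliary Hopf algebra and no structure theorem, and it never expands the coproduct of $a\cdot b$. The space $H$ carries two module structures: the regular one, which we call $R$, and the given left action, which we call $A$. The second product is $H$-linear as a map $R\ot A\to R$. Hence the bialgebra axioms for $A$ become equalities between $H$-linear maps \emph{once the first tensor factor is read as $R$}. Since $R\ot V$ is generated by $1\ot V$ for every module $V$, it is enough to test them with $1$ in the first place. Two short lemmas translate between the axioms of a matched pair and the properties of $A$. Both are equivalences, so they serve for the two directions of the theorem.

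Several ingredients are not new. The formulas of the correspondence are those of \cite{AGV,FS}, and the left action is taken as the only datum already in \cite[Theorem 4.1]{Li1}. The use of $R$ is a linear version of the familiar view of a bijective 1-cocycle, or of a skew brace, as a regular affine action; see \cite{ESS,GV,Brzezinski}. Smaller debts are recorded where they occur. Our contribution is the reduction to evaluation at $1$ in Theorem \ref{thm:direct}, together with the treatment of the Yetter--Drinfeld condition as a commutation relation in Lemma \ref{lem:commute}.

Definitions are collected in \S\,\ref{sec:prelim}, and the theorem is proven in \S\,\ref{sec:main}.

\vskip 10pt
\noindent\textbf{Notations and conventions.}
We work over an arbitrary field $\Bbbk$. Throughout, $H$ is a Hopf algebra with product $m$, unit $u$, coproduct $\Delta(a)=a_1\ot a_2$, counit $\epsilon$ and antipode $T$. The product $m$, denoted by $\bullet$ in \cite{FS}, is written as juxtaposition and takes precedence over every other operation. Unless otherwise stated, modules and comodules are left ones, with action $a\triangleright v$ and coaction $\rho_V(v)=v_{-1}\ot v_0$. Convolution is denoted by $*$. Every morphism of coalgebras $f\colon C\to H$ has the convolution inverse $Tf$, and can therefore be cancelled from a convolution product.

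\section{Preliminaries}\label{sec:prelim}\noindent
In this section, we recall the two notions to be compared, and the standard properties of the regular module.

\subsection{Matched pairs of actions}
\begin{definition}[{\cite[Definition 2.1]{FS}}]
A \emph{matched pair of actions} on $H$ consists of a left action $\lact$ and a right action $\ract$ of $H$ on itself, both morphisms of coalgebras $H\ot H\to H$, such that
\begin{align}
\label{mp1}\tag{\textsc{mp}.1}& a\lact 1=\epsilon(a)1,\\
\label{mp2}\tag{\textsc{mp}.2}& 1\ract a=\epsilon(a)1,\\
\label{mp3}\tag{\textsc{mp}.3}& a\lact bc=(a_1\lact b_1)\big((a_2\ract b_2)\lact c\big),\\
\label{mp4}\tag{\textsc{mp}.4}& ab\ract c=\big(a\ract(b_1\lact c_1)\big)(b_2\ract c_2),\\
\label{star}\tag{$\star$}& ab=(a_1\lact b_1)(a_2\ract b_2).
\end{align}
Hopf algebras with a matched pair of actions form a category $\mathrm{MP}$, whose morphisms are the bialgebra maps preserving both actions.
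\end{definition}
The following condition is not assumed, but will play a role:
\begin{equation}\label{mp5}\tag{\textsc{mp}.5}
(a_1\lact b_1)\ot(a_2\ract b_2)=(a_2\lact b_2)\ot(a_1\ract b_1).
\end{equation}

\subsection{Yetter--Drinfeld braces}\label{subsec:YD}
A \emph{Yetter--Drinfeld module} is an $H$-module and $H$-comodule $V$ with
\begin{equation}\label{yd}\tag{\textsc{yd}}
\rho_V(a\triangleright v)=a_1v_{-1}T(a_3)\ot(a_2\triangleright v_0).
\end{equation}
For any module $V$, let $\widetilde V$ be the module $H\ot V$ with action
\[a\triangleright(h\ot v):=a_1hT(a_3)\ot(a_2\triangleright v).\]
Then \eqref{yd} says that $\rho_V\colon V\to\widetilde V$ is $H$-linear. If $f\colon V\to W$ is $H$-linear, so is $\id\ot f\colon\widetilde V\to\widetilde W$.

Yetter--Drinfeld modules and their $H$-linear, $H$-colinear maps form a monoidal category $\YD$; see e.g.\ \cite{HS}. A tensor product has the diagonal action and the coaction $v\ot w\mapsto v_{-1}w_{-1}\ot v_0\ot w_0$. The (pre)braiding is given by the morphisms
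\[\sigma_{V,W}\colon V\ot W\to W\ot V,\qquad v\ot w\mapsto(v_{-1}\triangleright w)\ot v_0.\]
Observe that this formula does not involve the action on $V$.

A \emph{bialgebra in $\YD$} is an object $B$ with an algebra structure $(\mu,1)$ and a coalgebra structure $(\Delta,\epsilon)$, all given by morphisms in $\YD$, such that $1$ is group-like and
\[\epsilon\mu=\epsilon\ot\epsilon,\qquad \Delta\mu=(\mu\ot\mu)(\id\ot\sigma_{B,B}\ot\id)(\Delta\ot\Delta).\]
It is a \emph{Hopf algebra in $\YD$} if $\id_B$ has a convolution inverse which is a morphism in $\YD$. From now on, $\rho$ denotes the adjoint coaction of $H$ on itself:
\[\rho(a):=a_1T(a_3)\ot a_2.\]

\begin{definition}[{\cite[Definition 3.16]{FS}}]\label{def:brace}
A \emph{Yetter--Drinfeld brace} is a Hopf algebra $H$ with a second product $\cdot$ and a linear map $S\colon H\to H$, subject to three axioms:
\begin{enumerate}
\item[\textit{i.}] $(H,\cdot,1,\Delta,\epsilon,S)$ is a Hopf algebra in $\YD$, for the coaction $\rho$ and the action $a\lact b:=S(a_1)\cdot(a_2b)$;
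\item[\textit{ii.}] \eqref{mp5} holds for $\lact$ and $a\ract b:=T(a_1\lact b_1)a_2b_2$;
\item[\textit{iii.}] $a(b\cdot c)=(a_1b)\cdot S(a_2)\cdot(a_3c)$ for all $a,b,c\in H$.
\end{enumerate}
These form a category $\mathcal{YD}\mathrm{Br}$, whose morphisms are the Hopf algebra maps preserving the second product.
\end{definition}

\subsection{The regular module}
Let $R$ denote the space $H$, with the action by left multiplication and the coaction $\rho$.

\begin{lemma}\label{lem:regular}
The following hold:
\begin{enumerate}
\item[\textit{i.}] $(R,\Delta,\epsilon)$ is a coalgebra in $\YD$;
\item[\textit{ii.}] for any modules $V$ and $W$, two $H$-linear maps $R\ot V\to W$ that agree on $1\ot V$ are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
The equality $\rho(ab)=a_1b_1T(b_3)T(a_3)\ot a_2b_2$ is \eqref{yd}. The maps $\Delta$ and $\epsilon$ are $H$-linear because they are multiplicative. They are colinear because
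\[a_1T(a_3)a_4T(a_6)\ot a_2\ot a_5=a_1T(a_4)\ot a_2\ot a_3,\qquad a_1T(a_3)\epsilon(a_2)=\epsilon(a)1.\]
Part \textit{ii} follows from $a\ot v=a_1\triangleright\big(1\ot(T(a_2)\triangleright v)\big)$.
\end{proof}

\section{From matched pairs of actions to Yetter--Drinfeld braces, and back}\label{sec:main}\noindent
In this section, we first study what the two structures have in common, namely a left action. We then prove the two directions of the correspondence, and finally compare morphisms.

\subsection{The operations attached to a left action}\label{subsec:action}
Let $\lact$ be any left action of $H$ on itself which is a morphism of coalgebras and satisfies \eqref{mp1}. Let $A$ denote the space $H$, with the action $\lact$ and the coaction $\rho$. Define
\begin{equation}\label{eq:defs}
\begin{gathered}
a\ract b:=T(a_1\lact b_1)a_2b_2,\\
\mu(a\ot b)=a\cdot b:=a_1\big(T(a_2)\lact b\big),\qquad S(a):=a_1\lact T(a_2).
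\end{gathered}
\end{equation}
Since $\lact$ is convolution invertible, $\ract$ is the unique linear map satisfying \eqref{star}. The map $\Phi(a\ot b):=a_1\ot(a_2\lact b)$ has the inverse $a\ot b\mapsto a_1\ot(T(a_2)\lact b)$, and $\mu=m\Phi^{-1}$. Thus $\cdot$ is the unique bilinear operation satisfying
\begin{equation}\label{eq:cocycle}
ab=a_1\cdot(a_2\lact b).
\end{equation}
Clearly $1\cdot a=a$, and $a\cdot1=a$ by \eqref{mp1}. Moreover,
\begin{equation}\label{eq:affine}
(a_1b)\cdot(a_2\lact c)=a_1b_1\big(T(b_2)T(a_2)a_3\lact c\big)=a(b\cdot c).
\end{equation}
In other words, \emph{$\mu\colon R\ot A\to R$ is $H$-linear}. The identity \eqref{eq:affine} occurs in the proof of \cite[Proposition 3.4]{FS}, as a step towards axiom \textit{iii}.

\begin{lemma}[{cf.\ \cite[Lemmas 3.6 and 3.8]{FS}}]\label{lem:commute}
The following are equivalent:
\begin{enumerate}
\item[\textit{i.}] $\ract$ is a morphism of coalgebras;
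\item[\textit{ii.}] \eqref{mp5} holds;
\item[\textit{iii.}] $A$ is a Yetter--Drinfeld module.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $l,r\colon H\ot H\to H$ for $\lact$ and $\ract$, so that $m=l*r$. The coalgebra maps $m$ and $l$ are convolution invertible, and hence so is $r$. For $f\colon H\ot H\to H$, put $f'(x):=f(x)\ot1$ and $f''(x):=1\ot f(x)$. Each of $f\mapsto f'$, $f\mapsto f''$ and $f\mapsto\Delta f$ is a morphism of convolution algebras into $\mathrm{Hom}(H\ot H,H\ot H)$, and $f$ is comultiplicative exactly when $\Delta f=f'*f''$. After a flip of the tensor factors, \eqref{mp5} reads
\begin{equation}\label{eq:commute}
l''*r'=r'*l''.
\end{equation}

The map $r$ preserves the counit by \eqref{eq:defs}, and $\Delta m=m'*m''$ reads
\[l'*l''*\Delta r=l'*r'*l''*r''.\]
Thus $\Delta r=r'*r''$ if and only if \eqref{eq:commute} holds.

The two sides of \eqref{yd} for $A$ are $\rho(a\lact b)$ and $a_1b_1T(a_3b_3)\ot(a_2\lact b_2)$. As functions of $a\ot b$, they are
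\[l'*l''*(l')^{-1}\qquad\text{and}\qquad m'*l''*(m')^{-1}.\]
Since $m'=l'*r'$, they agree if and only if \eqref{eq:commute} holds.
\end{proof}

\begin{lemma}[{cf.\ \cite[proofs of Theorems 3.11 and 3.24]{FS}}]\label{lem:linear}
Condition \eqref{mp3} holds if and only if $\mu\colon A\ot A\to A$ is $H$-linear.
\end{lemma}
\begin{proof}
By \eqref{eq:cocycle}, the left-hand side of \eqref{mp3} is $a\lact\big(b_1\cdot(b_2\lact c)\big)$. By \eqref{eq:cocycle} and \eqref{star}, the right-hand side is
\[(a_1\lact b_1)\cdot\big((a_2\lact b_2)(a_3\ract b_3)\lact c\big)=(a_1\lact b_1)\cdot\big(a_2\lact(b_2\lact c)\big).\]
So \eqref{mp3} is the linearity condition for $\mu$, evaluated at $\Phi(b\ot c)$; and $\Phi$ is bijective.
\end{proof}

\subsection{The brace of a matched pair}
We come to the main step.

\begin{theorem}\label{thm:direct}
Let $(H,\lact,\ract)$ be a matched pair of actions. Then the maps $\cdot$ and $S$ of \eqref{eq:defs} make $H$ a Yetter--Drinfeld brace, whose associated actions are $\lact$ and $\ract$.
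\end{theorem}
\begin{proof}
By \eqref{star}, the given right action is the one in \eqref{eq:defs}. By Lemmas \ref{lem:commute} and \ref{lem:linear}, condition \eqref{mp5} holds, $A$ is in $\YD$, and $\mu\colon A\ot A\to A$ is $H$-linear. The maps $u$, $\Delta$ and $\epsilon$ of $A$ are $H$-linear by hypothesis. They are colinear by $\rho(1)=1\ot1$ and Lemma \ref{lem:regular}~\textit{i}, since $A=R$ as comodules.

\smallskip\noindent\textbf{The bialgebra axioms.}
Consider the following identities, with the indicated sources and targets:
\begin{align*}
\mu(\mu\ot\id)&=\mu(\id\ot\mu), & R\ot A\ot A&\to R;\\
\epsilon\mu&=\epsilon\ot\epsilon, & R\ot A&\to\Bbbk;\\
\Delta\mu&=(\mu\ot\mu)(\id\ot\sigma_{R,A}\ot\id)(\Delta\ot\Delta), & R\ot A&\to R\ot R;\\
\rho\mu&=(\id\ot\mu)\rho_{R\ot A}, & R\ot A&\to\widetilde R.
\end{align*}
Every side is a composite of $H$-linear maps. Indeed, the inner $\mu$ on the right of the first line is the map $A\ot A\to A$. Every other $\mu$ is the map $R\ot A\to R$, which is $H$-linear by \eqref{eq:affine}. The coproducts, the counits, the braiding and the coactions are $H$-linear because $R$ and $A$ are coalgebras in $\YD$ (see \S\,\ref{subsec:YD}).

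By Lemma \ref{lem:regular}~\textit{ii}, we may therefore take the first argument to be $1$. Now $1\cdot b=b$ and $\Delta(1)=\rho(1)=1\ot1$. So both sides of the first line send $1\ot b\ot c$ to $b\cdot c$, and both sides of the other lines send $1\ot b$ to $\epsilon(b)$, $\Delta(b)$ and $\rho(b)$, respectively. All four identities hold.

As $\Bbbk$-linear maps, $\sigma_{R,A}=\sigma_{A,A}$ and $\rho_{R\ot A}=\rho_{A\ot A}$. The four identities thus say that $\cdot$ is associative, that $\epsilon$ and $\Delta$ are multiplicative in $\YD$, and that $\mu\colon A\ot A\to A$ is colinear. Hence $A$ is a bialgebra in $\YD$.

\smallskip\noindent\textbf{The antipode.}
The map $\can(a\ot b):=a_1\ot(a_2\cdot b)$ is an endomorphism of $A\ot A$ in $\YD$. It is bijective: by \eqref{eq:cocycle}, $\can\,\Phi$ is the map $a\ot b\mapsto a_1\ot a_2b$, whose inverse is $a\ot b\mapsto a_1\ot T(a_2)b$. Again by \eqref{eq:cocycle},
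\[a_1\cdot S(a_2)=a_1T(a_2)=\epsilon(a)1.\]
So $a\ot b\mapsto a_1\ot(S(a_2)\cdot b)$ is a right inverse of $\can$, and therefore equals $\can^{-1}$. Applying $\epsilon\ot\id$ to $\can^{-1}\can(a\ot1)=a\ot1$ gives $S(a_1)\cdot a_2=\epsilon(a)1$. Finally, $S=(\epsilon\ot\id)\can^{-1}(\id\ot u)$ is a morphism in $\YD$.\footnote{This last step is the argument of \cite[Proposition 3.10]{FS}, credited there to A.~Ardizzoni.}

\smallskip\noindent\textbf{The brace axioms.}
From \eqref{eq:cocycle} we get
\[S(a_1)\cdot(a_2b)=S(a_1)\cdot a_2\cdot(a_3\lact b)=a\lact b.\]
The actions prescribed by Definition \ref{def:brace} are thus the given ones, and axioms \textit{i} and \textit{ii} have been proven. Substituting this expression for $\lact$ in the left-hand side of \eqref{eq:affine} gives axiom \textit{iii}.
\end{proof}

\subsection{The matched pair of a brace}
For the converse, we read the two lemmas backwards. The remaining axioms follow by cancellation, as for groups \cite{LYZ}.

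\begin{theorem}\label{thm:converse}
Let $(H,\cdot,S)$ satisfy axiom \textit{i} of Definition \ref{def:brace}. Then the maps $\lact$ and $\ract$ of that definition form a matched pair of actions, from which $\cdot$ and $S$ are recovered by \eqref{eq:defs}.
\end{theorem}
\begin{proof}
Since $\Delta$, $\epsilon$ and $u$ are $H$-linear, the action $\lact$ is as in \S\,\ref{subsec:action}. The given product satisfies $a_1\cdot(a_2\lact b)=a_1\cdot S(a_2)\cdot(a_3b)=ab$, which is \eqref{eq:cocycle}; so it is the product $\mu$ of \eqref{eq:defs}. By hypothesis, $A$ is in $\YD$ and $\mu\colon A\ot A\to A$ is $H$-linear. Hence $\ract$ is a morphism of coalgebras by Lemma \ref{lem:commute}, and \eqref{mp3} holds by Lemma \ref{lem:linear}.

We already have \eqref{mp1} and \eqref{star}. From \eqref{eq:defs} we read off $1\ract a=\epsilon(a)1$ and $a\ract1=a$. Applying \eqref{star} twice, in the two possible orders, gives
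\begin{align*}
abc&=a(b_1\lact c_1)(b_2\ract c_2)\\
&=(a_1b_1\lact c_1)\big(a_2\ract(b_2\lact c_2)\big)(b_3\ract c_3),\\
abc&=(a_1\lact b_1)\big((a_2\ract b_2)\lact c_1\big)\big((a_3\ract b_3)\ract c_2\big)\\
&=(a_1\lact b_1c_1)\big((a_2\ract b_2)\ract c_2\big),
\end{align*}
where the last step is \eqref{mp3}. Applying \eqref{star} only once gives
\[abc=(a_1b_1\lact c_1)(a_2b_2\ract c_2),\qquad abc=(a_1\lact b_1c_1)(a_2\ract b_2c_2).\]
The first factors $ab\lact c$ and $a\lact bc$ are morphisms of coalgebras $H^{\ot3}\to H$, so they can be cancelled. This leaves \eqref{mp4} and $(a\ract b)\ract c=a\ract bc$, and we have a matched pair of actions.

By Theorem \ref{thm:direct}, $a\mapsto a_1\lact T(a_2)$ is a convolution inverse of the identity for the product $\cdot$, so it is the given $S$.
\end{proof}

\begin{theorem}[{Ferri and Sciandra \cite[Theorem 3.25]{FS}}]
The constructions of Theorems \ref{thm:direct} and \ref{thm:converse}, extended by the identity on morphisms, are mutually inverse isomorphisms between the categories $\mathrm{MP}$ and $\mathcal{YD}\mathrm{Br}$.
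\end{theorem}
\begin{proof}
The last clauses of the two theorems say that the constructions are mutually inverse on objects. Let $f\colon H\to K$ be a bialgebra map between two objects; it automatically commutes with $T$. If $f$ preserves the actions, it preserves $\cdot$ by \eqref{eq:defs}. If $f$ preserves $\cdot$, then $fS_H$ and $S_Kf$ are both convolution inverses of $f$ in $\mathrm{Hom}(H,(K,\cdot))$, so they are equal. The formulas of Definition \ref{def:brace} then show that $f$ preserves $\lact$ and $\ract$.
\end{proof}

Theorem \ref{thm:converse} assumes axiom \textit{i} alone. Combining it with Theorem \ref{thm:direct}, we obtain:

\begin{corollary}
In Definition \ref{def:brace}, axioms \textit{ii} and \textit{iii} follow from axiom \textit{i}.
\end{corollary}

\begin{remark}
In Theorem \ref{thm:converse}, the given antipode $S$ serves only to obtain \eqref{eq:cocycle}, which is a 1-cocycle condition. So let $B$ be a bialgebra in $\YD$, and let $\pi\colon H\to B$ be an isomorphism of coalgebras, colinear for $\rho$, with $\pi(ab)=\pi(a_1)\cdot(a_2\triangleright\pi(b))$. Taking $a=1$ and $b=\pi^{-1}(1_B)$ gives $\pi(1)=1_B$. The same proof then applies to the structure pulled back along $\pi$, which is therefore a Yetter--Drinfeld brace. This is the passage from 1-cocycles to braces in \cite[Theorem 4.3]{FS}, without the two supplementary conditions of \cite[Definition 4.1]{FS}. Compare the simplified relative Rota--Baxter operators of Li \cite{Li2}.
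\end{remark}

\end{document}
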